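\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\qed}{\hfill $\Box$ \vspace{.4cm}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dir}[1]{\langle #1\rangle}
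\renewcommand{\tilde}{\widetilde}

\title{A Sharp Converse to the\\ Cobordism Invariance of the Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carvalho proved that an elliptic operator on a $\sigma$-compact manifold $M$, acting by multiplication outside a compact set, has index zero if its symbol is cobordant to zero. We strengthen this to a necessary and sufficient condition: the indices of the operator twisted by all tensor products of exterior powers of $TM$ vanish if and only if the push-forward of its symbol to $M\times\RR^3$ is cobordant to zero. No orientation or \spinc\ structure is assumed, and no prime is inverted. The number $3$ cannot be lowered in dimension $10$, nor in any dimension $n\geq17$. We show that, after these three suspensions, every symbol is cobordant to a suspended Dirac symbol, and we compute the resulting groups. Without suspension, we classify symbols up to cobordism modulo $2$-primary torsion.
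\end{abstract}

\section*{Introduction}

The first proof of the index theorem \cite{AS63} combined the vanishing of the index on boundaries with a rational computation of a cobordism group of twisted signature operators. Carvalho \cite{C} extended the first of these ingredients to all elliptic symbols. For a manifold $X$ with boundary $M$, restriction and Bott periodicity give a map
$$u_M:K^1(TX)\to K^0(TM).$$
She calls a pair $(M,\sigma)$ \emph{symbol cobordant to zero} if $\sigma=u_M(\omega)$ for some such $X$, not necessarily compact, and some $\omega$. Her main theorem says that then $\ind(\sigma)=0$.

In this paper we determine how far the implication can be reversed. The index alone cannot suffice, since tensor bundles of $M$ extend over $X$ and give further invariants by twisting. These \emph{twisted indices} do not suffice either: they are additive in $\sigma$, while the cobordism class is not. They are unchanged by the push-forward $i_!$ along $i:M\to M\times\RR^k$, so the most one can ask is that they detect cobordism after such a suspension. We prove that they do, and find the least $k$ that always works.

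\medskip
\emph{Let $M$ be a $\sigma$-compact manifold and $\sigma\in K^0(TM)$. All twisted indices of $\sigma$ vanish if and only if $(M\times\RR^3,i_!\sigma)$ is symbol cobordant to zero. This is false with $\RR^2$ in place of $\RR^3$.}
\medskip

The difficulty lies at the prime $2$, on manifolds that are not \spinc. Our main tool is an identity for double covers: at $2$, a symbol and its direct image become cobordant after three suspensions. With it, the Clifford module that carries a symbol can be cut into smaller pieces any number of times at no further cost in dimension. The smallest pieces are handled by the theorem of Anderson, Brown and Peterson \cite{ABP}. The cutting procedure is modelled on the transfer arguments of Segal \cite{Se} and Becker--Gottlieb \cite{BeG}, and one step uses the filtration of the unitary group studied by Miller \cite{Mi}.

Carvalho's theorem has been reproved analytically on closed manifolds by Moroianu \cite{Mo}, and extended to families \cite{C2} and to orbifolds \cite{F}. Hilsum \cite{H} proved a counterpart in $KK$-theory. These results give sufficient conditions for an index to vanish. The converses known to us concern more permissive relations. Deeley, Goffeng and Mesland \cite{DGM} recover $KK$-theory, for many algebras, from bordisms of abstract unbounded cycles. The geometric $K$-homology of Baum--Douglas \cite{BD} and Jakob \cite{J} imposes additivity as a relation and allows modification by vector bundles of any rank; see also Hopkins--Hovey \cite{HH}. A converse with no control on $k$ is in the spirit of those theories. We know of no earlier bound on $k$ independent of the dimension, and of no earlier computation of Carvalho's groups.

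The paper is organized as follows. Section \ref{s main} states the main results, Theorems \ref{main} and \ref{dirac}, and their corollaries. Section \ref{s spinc} collects what we need about \spinc\ cobordism. The identity for double covers is proved in Section \ref{s covers}, and the splitting of Clifford modules in Section \ref{s cliff}. We prove the converse in Section \ref{s proof} and its sharpness in Section \ref{s sharp}. In Section \ref{s unstable} we give complete invariants for the unsuspended relation modulo $2$-primary torsion. That torsion dies after three suspensions, but we do not compute it.

\section{Twisted indices and suspension}\label{s main}

Manifolds are smooth and $\sigma$-compact, and $K$-theory has compact supports. A \emph{symbol} on a manifold $M$ without boundary is an element of $K^0(TM)$. We use the following results of \cite{C}. Each symbol is the class of a bounded elliptic pseudodifferential operator that is multiplication at infinity. The Fredholm index defines a homomorphism $\ind:K^0(TM)\to\ZZ$, which is invariant under push-forward and under extension by zero from an open set. The pairs $(M,\sigma)$ with $\dim M=n$, modulo cobordism of symbols, form an abelian group under disjoint union, and the index is a homomorphism on it. We denote this group by $\cS_n$ and its elements by $[M,\sigma]$, so that $-[M,\sigma]=[M,-\sigma]$.

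Write $\Omega_*$ for \spinc\ bordism. If $Z$ is a closed \spinc\ manifold of even dimension $m$, its \emph{Dirac symbol} $\sigma_Z$ is the Thom class of $TZ$ \cite{ABS}. Multiplying it by $-1$ or by a line bundle gives the Dirac symbol of another \spinc\ structure. A \spinc\ bordism $X$ has a Thom class in $K^1(TX)$, so there is a homomorphism
$$\Omega_m\to\cS_m,\qquad Z\mapsto\dir{Z}:=[Z,\sigma_Z].$$
Let $v=[\CC\PP^1]\in\Omega_2$, and let $\beta\in K^0(T\RR)$ be the generator of index one. Taking products of cobordisms, we obtain homomorphisms
$$\Sigma[M,\sigma]=[M\times\RR,\sigma\times\beta],\qquad
v[M,\sigma]=[M\times\CC\PP^1,\sigma\times\sigma_{\CC\PP^1}].$$
Thus $\Sigma^k[M,\sigma]=[M\times\RR^k,i_!\sigma]$. We call $\Sigma$ the \emph{suspension}.

\begin{lem}\label{basic}
(i) If $j:U\to M$ is an open inclusion, then $[U,\sigma]=[M,j_*\sigma]$.

(ii) Every class in $\cS_n$ is represented on a closed manifold. If $M$ is closed and $[M,\sigma]=0$, there is a compact cobordism $(X,\omega)$ from $(M,\sigma)$ to a pair $(M',0)$, with $\omega$ supported away from $M'$.

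(iii) $\Sigma[M,\sigma+\sigma']=\Sigma[M,\sigma]+\Sigma[M,\sigma']$.

(iv) $\Sigma(vy)=\Sigma^3y$ for all $y\in\cS_n$.
\end{lem}
\pf (i) Extend the product cobordism on $U\times[0,1]$ by zero to the open subset $M\times[0,1)\cup U\times\{1\}$ of $M\times[0,1]$.

(ii) A symbol comes from the interior of a compact submanifold of codimension zero. This interior is open in the double of the submanifold, so (i) applies. For the second statement, cut a null-cobordism down to a compact submanifold that is a neighbourhood of $M$ and of a support of $\omega$.

(iii) Apply (i) to $M\times(\RR\setminus\{0\})\subset M\times\RR$, with the suspension of $\sigma$ on one half and that of $\sigma'$ on the other.

(iv) Let $\sigma_0$ be the Dirac symbol of $S^2=\partial D^3$. The class $\sigma_{\CC\PP^1}-\sigma_0$ vanishes on the fibres of $TS^2$ and has index one, so it is the extension by zero of $\beta\times\beta$ from $\RR^2$. Since $(M\times S^2,\sigma\times\sigma_0)$ bounds, (i) and (iii) give the result.
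\qed

Let $\cR=\ZZ[\lambda^1,\lambda^2,\dots]$ be the ring of polynomials in the exterior power operations. For $\rho\in\cR$, let $\rho(M)$ be its value on the virtual bundle $T_\CC M-\dim M$, and define the \emph{twisted index}
$$\ind_\rho[M,\sigma]=\ind(\sigma\cdot\rho(M)).$$
This is well defined on $\cS_n$ by Carvalho's theorem, because $u_M(\omega\cdot\rho(X))=u_M(\omega)\cdot\rho(M)$. Moreover,
\begin{equation}\label{stable}
\ind_\rho(\Sigma y)=\ind_\rho(y)=\ind_\rho(vy).
\end{equation}
Let $x(\sigma)$ be the integral of $\ch\sigma$ over the fibres of $TM$. It is a compactly supported rational class, with coefficients twisted by the orientation bundle. The index theorem \cite{AS68} and excision give
\begin{equation}\label{formula}
\ind_\rho[M,\sigma]=\pm\int_Mx(\sigma)\,\ch\rho(M)\,\operatorname{Td}(T_\CC M).
\end{equation}
Up to any given degree, every rational polynomial in the Pontryagin classes is $\ch\rho$ for some $\rho\in\cR\otimes\QQ$. Indeed, linear combinations of Adams operations isolate the homogeneous components of $\ch(T_\CC M)$.

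We can now state the main result.

\begin{thm}\label{main}
Let $M$ be a $\sigma$-compact manifold of dimension $n$, and let $\sigma\in K^0(TM)$. The following conditions are equivalent.

(a) $\ind(\sigma\cdot\Lambda^{i_1}T_\CC M\otimes\dots\otimes\Lambda^{i_r}T_\CC M)=0$ for all $r\geq0$ and all $i_1,\dots,i_r$.

(b) $\Sigma^k[M,\sigma]=0$ for some $k\geq0$.

(c) $\Sigma^3[M,\sigma]=0$.

\noindent For $n=10,13,14,15$ and for every $n\geq17$, there is a symbol on a closed $n$-manifold that satisfies (a) and has $\Sigma^2[M,\sigma]\neq0$.
\end{thm}

Condition (a) says exactly that all the $\ind_\rho$ vanish. Carvalho's theorem is the implication from (b) to (a) with $k=r=0$. We will deduce the converse from a description of $\Sigma^3\cS_n$. Put $m=2\lfloor n/2\rfloor$, and let
$$\cD_n=\{\Sigma^{n-m}\dir{Z}:Z\in\Omega_m\}\subset\cS_n.$$

\begin{thm}\label{dirac}
We have $\Sigma^3\cS_n=\Sigma^3\cD_n$, and $Z\mapsto\Sigma^{n-m+3}\dir{Z}$ induces an isomorphism
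$$\Omega_m/\mathrm{torsion}\;\cong\;\Sigma^3\cS_n.$$
In particular, $\Sigma^3\cS_n$ is free abelian, and its rank is the number of partitions $J$, the empty one included, with $4|J|\leq n$.
\end{thm}

The proofs are given in Sections \ref{s proof} and \ref{s sharp}. We first draw two consequences.

\begin{cor}
Let $M$ be closed, and let $i:M\to M\times S^3$ be the inclusion of a slice. The twisted indices of $\sigma\in K^0(TM)$ all vanish if and only if there are a compact manifold $X$ and $\omega\in K^1(TX)$ with $\partial X=M\times S^3$ and $u_{M\times S^3}(\omega)=i_!\sigma$.
\end{cor}
\pf By Lemma \ref{basic}(i), $[M\times S^3,i_!\sigma]=\Sigma^3[M,\sigma]$. If this class is zero, take a compact cobordism to $(M',0)$ as in Lemma \ref{basic}(ii). Since $M\times S^3$ bounds a compact manifold, so does $M'$. Glue in such a manifold and extend $\omega$ by zero.
\qed

\begin{cor}
Suppose that the rational Pontryagin classes of $M$ vanish. A bounded elliptic operator on $M$ that is multiplication at infinity has index zero if and only if its symbol $\sigma$ satisfies $\Sigma^3[M,\sigma]=0$.
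\end{cor}
\pf By (\ref{formula}), every twisted index is a multiple of the index.
\qed

Some hypothesis on $M$ is needed here. On $\CC\PP^2$, a \spinc\ structure whose canonical class generates $H^2$ has index zero, but the number $p_1=3$ is a rational combination of twisted indices.

\section{Spin$^c$ cobordism}\label{s spinc}

A statement is said to hold \emph{at $2$} if it holds after tensoring with $\ZZ_{(2)}$. We write $c$ for the canonical class of a \spinc\ structure, and $p_J$ for the monomial in the Pontryagin classes given by a partition $J$. For the first two parts of the next theorem see \cite{ABP} and \cite[Chapter XI]{St}. For the third, see the table of \cite{BG}, reproduced in \cite{AbS}.

\begin{thm}[Anderson--Brown--Peterson, Stong]\label{abp}
(i) The group $\Omega_m$ is finitely generated. Its elements are determined by their Stiefel--Whitney numbers and the numbers $c^kp_J$, and the latter are coordinates on $\Omega_m\otimes\QQ$. The ring $H^*(BSpin^c;\FF)$ is generated by Stiefel--Whitney classes.

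(ii) At $2$, the spectrum $MSpin^c$ is a wedge of suspensions of $H\FF$ and of one copy of $\Sigma^{4|J|}ku$ for each partition $J$. In even degree $m\geq4|J|$, the projection to this last summand sends $Z$ to $\ind_{\pi^J}\dir{Z}$. Here $\pi^J\in\cR$ is the $K$-theory Pontryagin class, and $\ch\pi^J=\pm p_J+\text{higher terms}$.

(iii) Summands $H\FF$ occur in degrees $10$ and $20$.
\end{thm}

\begin{lem}\label{kernel}
Let $Z\in\Omega_m$, with $m$ even.

(i) If all twisted indices of $\dir{Z}$ vanish, then $Z$ is torsion. If $Z$ is torsion, then $vZ=0$.

(ii) If the Pontryagin and Stiefel--Whitney numbers of $Z$ vanish, then $Z$ is a multiple of $v$ at $2$.
\end{lem}
\pf The Stiefel--Whitney numbers of a multiple of $v$ vanish, since $S^2$ bounds.

(i) We have $\ind_\rho\dir{Z}=\int_Ze^{c/2}\hat A(Z)\ch\rho$. If these numbers vanish, then $\int_Ze^{c/2}p_J=0$ for all $J$, so $Z$ is torsion. If $Z$ is torsion, then all characteristic numbers of $vZ$ vanish.

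(ii) By Theorem \ref{abp}(ii), there is $Z'\in\Omega_{m-2}\otimes\ZZ_{(2)}$ with the same $\pi^J$-indices as $Z$ for $4|J|\leq m-2$. For $4|J|=m$ the $\pi^J$-index of $Z$ vanishes by hypothesis, and that of $Z'$ by dimension. By (\ref{stable}), $Z-vZ'$ is then torsion. Its Stiefel--Whitney numbers vanish, so it is zero.
\qed

By the \emph{mod $2$ numbers} of a class in $\tilde\Omega_*(T)$ we mean its Hurewicz image in $H_*(MSpin^c\wedge T;\FF)$. They vanish on multiples of $v$. The next lemma will deal with non-orientable manifolds.

\begin{lem}\label{parity}
Let $d\in\{1,2,3\}$ and let $m$ be even. At $2$, the elements of $\Omega_m(BO(d),BSO(d))$ are determined by their mod $2$ numbers. In particular, they are annihilated by $v$ at $2$.
\end{lem}
\pf Cohomology is taken mod $2$. Let $\cE$ be the exterior algebra on the Milnor operations $Q_0,Q_1$, and write $\Ext(-)$ for $\Ext_\cE(-,\FF)$. Put $H_d=H^*(BO(d),BSO(d))$. By Theorem \ref{abp}(ii) and change of rings, the Adams $E_2$-term for these bordism groups is, in filtration $s>0$, a sum of copies of $\Ext^{s,t}(H_d)$ with $t$ shifted by multiples of $4$. The groups are finitely generated, and an element with vanishing mod $2$ numbers has positive filtration. It is therefore enough to show that
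\begin{equation}\label{ext}
\Ext^{s,t}(H_d)=0\qquad\text{for $s>0$ and $t-s$ even.}
\end{equation}
Recall from \cite{AM} that a bounded below $\cE$-module that is acyclic for $Q_0$ and $Q_1$ is free.

For $d=1$, we have $H_1=\tilde H^*(\RR\PP^\infty)$. Its $\Ext$ is the homology of the free $\FF[v_0,v_1]$-module on generators $b_i$, $i\geq1$, with differential $b_{2k}\mapsto v_0b_{2k-1}+v_1b_{2k-3}$, where $b_{-1}=0$. This is injective on the span of the $b_{2k}$, which gives (\ref{ext}).

For $d=3$, we have $H_3=H^*(BSO(3))\otimes H_1$. In $H^*(BSO(3))$,
$$Q_0(w_2^iw_3^j)=i\,w_2^{i-1}w_3^{j+1},\qquad Q_1(w_2^iw_3^j)=(i+j)\,w_2^iw_3^{j+1}.$$
The quotient by the trivial submodule $\FF[w_2^2]$ is acyclic for both operations, hence free. So $H_3$ is the sum of a free module and of even suspensions of $H_1$, and (\ref{ext}) follows.

For $d=2$, we have in $H^*(BO(2))$
\begin{align*}
Q_0(w_1^iw_2^j)&=(i+j)\,w_1^{i+1}w_2^j,\\
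Q_1(w_1^iw_2^j)&=(i+j)\,w_1^{i+3}w_2^j+j\,w_1^{i+1}w_2^{j+1}.
\end{align*}
The quotient by the submodule $\FF[w_2^2]\oplus w_1\FF[w_1]$ is $Q_0$-acyclic. It is also $Q_1$-acyclic, because the last term maps its monomials with $j$ odd bijectively to those with $j$ even. Hence $H^*(BO(2))$ is the sum of $\FF[w_2^2]$, of $H_1$ and of a free module. Consider the exact sequence
\begin{multline*}
\Ext^{s,t}(H^*BSO(2))\to\Ext^{s,t}(H^*BO(2))\\
\to\Ext^{s,t}(H_2)\to\Ext^{s+1,t}(H^*BSO(2))
\end{multline*}
for $s>0$ and $t-s$ even. The module $H^*(BSO(2))$ is trivial and lies in even degrees, so the last group is zero. The first map is onto, since $\FF[w_2^2]$ restricts isomorphically to a direct summand of that module. This proves (\ref{ext}).
\qed

\section{Pull-backs and double covers}\label{s covers}

In this section $M$ and $N$ are closed. A \emph{\spinc\ map} $f:N\to M$ is a smooth map with a \spinc\ structure on $TN-f^*TM$. Its relative dimension $\dim N-\dim M$ will always be even. A symbol $\sigma$ on $M$ then has a pull-back $f^*\sigma$ on $N$, defined through the Thom isomorphism $K^0(f^*TM)\cong K^0(TN)$.

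As in \cite{Q}, the cobordism classes of \spinc\ maps of relative dimension $2k$ form the \spinc\ cobordism group $\Omega^{-2k}(M)$, and products are given by transverse fibre products. Pulling back $\sigma$ along a cobordism of maps gives a cobordism of symbols. Thus $[f]\mapsto[N,f^*\sigma]$ is a homomorphism $\Omega^{-2k}(M)\to\cS_{n+2k}$.

For $M$ connected and $k=0$, the \emph{degree} of $f$ is the image of $[f]$ in $\Omega^0(\mathrm{pt})=\ZZ$. For example, take a smooth bundle over $M$ with closed fibre $F$, and let $N$ be the zero set of a generic vertical vector field. Then $TN\cong f^*TM$, and $f$ has degree $\chi(F)$. This is the transfer of \cite{BeG}.

\begin{lem}\label{degree}
Let $M$ be connected, and let $f:N\to M$ be a \spinc\ map of relative dimension zero and degree $e$. There are $r\geq1$ and a \spinc\ map $g:N'\to N$ of relative dimension zero such that
$$e^r[M,\sigma]=[N',g^*f^*\sigma].$$
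If $f$ is a spin map, then $g$ can be chosen to be a spin map.
\end{lem}
\pf Write $[f]=e-\alpha$ in $\Omega^0(M)$. Since $M$ is a finite connected complex, $\alpha^r=0$ for some $r$. Then $[f]\cdot\sum_{i<r}e^{r-1-i}\alpha^i=e^r$. Let $g$ represent the pull-back of this sum to $N$. The same argument works in spin cobordism.
\qed

We first dispose of \spinc\ manifolds and of the odd primes. One suspension is enough for both.

\begin{prop}\label{odd}
If $M$ is \spinc, then $\Sigma[M,\sigma]\in\Sigma\cD_n$. For any $M$, we have $2^r\Sigma[M,\sigma]\in\Sigma\cD_n$ for some $r$.
\end{prop}
\pf Let $M$ be \spinc, so that $K^0(TM)\cong K^n(M)$. By Lemma \ref{basic}(iii), we may assume that $\sigma$ is given by a map to $BU(k)$ if $n$ is even, and by a map to $U(k)$ if $n$ is odd. The class $[M,\sigma]$ depends only on the bordism class of this map. Consider
$$(\CC\PP^\infty)^k\to BU(k),\qquad(S^1\times\CC\PP^{k-1})^k\to U(k),$$
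given by sums of line bundles and by products of complex reflections. These maps are onto in integral homology, and all four spaces have torsion-free homology. The bordism spectral sequences of the sources collapse, so the maps are onto in $\Omega_*$.

By Lemma \ref{basic}(iii) again, we are reduced to two cases. In the first, $\sigma$ corresponds to a line bundle $L$, so it is a Dirac symbol. In the second, $\sigma$ corresponds to $[z]\cdot L\in K^1(M)$ for a map $z:M\to S^1$. It is then the extension by zero of $\sigma_Z\times\beta$ from a neighbourhood $Z\times\RR$ of a regular level set of $z$, for some \spinc\ structure on $Z$. In both cases $[M,\sigma]\in\cD_n$.

For general connected $M$, take the bundle of orthogonal complex structures on $TM$ or $TM\oplus\RR$. Its fibre $O(2k)/U(k)$ has Euler characteristic $2^k$. The transfer gives a \spinc\ map of degree $2^k$ from a \spinc\ manifold, and Lemma \ref{degree} applies.
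\qed

A double cover $q:\tilde M\to M$ induces a double cover of tangent bundles, and hence a direct image $q_*:K^0(T\tilde M)\to K^0(TM)$. The following identity is the key step of the paper.

\begin{prop}\label{cover}
For every symbol $\tau$ on $\tilde M$, we have $\Sigma^3[M,q_*\tau]=\Sigma^3[\tilde M,\tau]$ at $2$.
\end{prop}
\pf Define the \emph{defect} of $(q,\tau)$ to be $\Sigma[M,q_*\tau]-\Sigma[\tilde M,\tau]$. It is invariant under cobordisms of covers with symbols. By Lemma \ref{basic}(iii), it vanishes when the cover is trivial. For $\alpha\in\Omega^{-2}(M)$, let $\delta(\alpha)$ be the defect of the pull-back of $(q,\tau)$ along a representative of $\alpha$. This is additive in $\alpha$. By Lemma \ref{basic}(iv), we must show that $\delta(v)=0$ at $2$.

Let $L$ be the complex line bundle associated with $q$, and let $\theta\in\Omega^{-2}(M)$ be the class of
$$\PP(\CC\oplus L)=\tilde M\times_{\ZZ/2}\CC\PP^1\to M.$$
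Here $\ZZ/2$ rotates $\CC\PP^1=S^2$ by a half turn. The pulled back cover is $\tilde M\times\CC\PP^1$, with the symbol $\tau\times\sigma_{\CC\PP^1}$.

Extend the rotation to $D^3$, and remove two small disjoint open balls that it exchanges. Call the result $Q$. The \spinc\ structure of $\CC\PP^1$ extends over $Q$: twist the spin structure by a line bundle pulled back under radial projection from the centre of one of the balls. Let $\omega_Q\in K^1(TQ)$ be its Thom class. It is not invariant under the rotation, and it need not be, since our symbols live on the total spaces of the covers. The double cover
$$\tilde M\times Q\to\tilde M\times_{\ZZ/2}Q,$$
with the class $\tau\times\omega_Q$, is a cobordism from our data to a trivial cover, because the two inner spheres are exchanged. So $\delta(\theta)=0$. Applying this to pull-backs of $(q,\tau)$, we get
\begin{equation}\label{ideal}
\delta(\alpha\theta)=0\qquad\text{for all }\alpha\in\Omega^0(M).
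\end{equation}

The bundle $L$ is induced from some $\CC\PP^k$, and $\Omega^*(\CC\PP^k)=\Omega_*[t]/(t^{k+1})$, where $t$ is the Euler class. Over $\CC\PP^k$ we can therefore write $\theta=\sum a_it^i$, with $a_i\in\Omega_{2i+2}$ and $a_0=v$. The sphere bundle $\PP(\CC\oplus L)=S(\RR\oplus L)$ bounds an oriented disc bundle, and the $t^i$ also form a basis in oriented cobordism. Hence each $a_i$ is an oriented boundary. By Lemma \ref{kernel}(ii), we have at $2$
$$\theta=v\,(1+a_1't+a_2't^2+\cdots).$$
The second factor is a unit, as $t$ is nilpotent. Now (\ref{ideal}) gives $\delta(v)=0$ at $2$.
\qed

\section{Clifford modules}\label{s cliff}

\subsection{Triples}

Let $V$ be a Euclidean bundle of rank $n$ over a compact space. A \emph{Clifford module} is a Hermitian bundle $S$ on which the vectors $\xi\in V$ act as self-adjoint operators with $\xi^2=|\xi|^2$. A \emph{grading} is a self-adjoint involution of $S$ that anticommutes with $V$. A \emph{triple} $(S,\eta_0,\eta_1)$ is a module with two gradings, and it is \emph{trivial} if $\eta_0=\eta_1$.

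On the unit ball bundle of $V$, let $E_i$ be the $+1$-eigenbundle of the involution $\xi+(1-|\xi|^2)^{1/2}\eta_i$. The two bundles agree on the unit sphere bundle, so $E_1-E_0$ defines an element of $K^0(V)$. We use the following theorem of Karoubi \cite[III.4, IV.5 and IV.6]{K}. Every element of $K^0(V)$ comes from a triple, and two triples give the same element exactly when they are related by isomorphism, homotopy of gradings and addition of trivial triples.

If $V'$ is \spinc\ of even rank, with graded spinor bundle $(\Delta',\gamma')$, the Thom isomorphism $K^0(V)\cong K^0(V\oplus V')$ replaces $S$ by $S\otimes\Delta'$ and $\eta_i$ by $\eta_i\otimes\gamma'$. This operation is an equivalence between the two categories of triples. In particular, the types, lengths and decompositions considered below are preserved by pull-back along \spinc\ maps.

Choose an orientation of a fibre of $V$, and let $\gamma$ be the volume element, normalized to be a self-adjoint involution. It changes sign with the orientation.

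If $n$ is even, the fibre of $S$ is $\Delta\otimes W$, with $\Delta$ the irreducible module. The gradings are $\eta_i=\gamma\otimes e_i$, where $e_i$ is a self-adjoint involution of $W$.

If $n$ is odd, the fibre of $(S,\eta_0)$ is $\Delta\otimes W$, with $\Delta$ the irreducible graded module. The Clifford-linear endomorphisms form $\End W\oplus\gamma\End W$, and
$$\eta_1=\eta_0\Big(\frac{1+\gamma}2\,u+\frac{1-\gamma}2\,u^{-1}\Big)$$
for a unique $u\in U(W)$. Reversing the orientation replaces $u$ by $u^{-1}$.

\begin{defn}
A triple has \textup{length} $j$ and

\textup{type $0$} if $n$ is even, $V$ is oriented, $\eta_1=-\eta_0=\gamma$ and $\dim W=j$;

\textup{type $1$} if $n$ is odd and $\dim W=j$;

\textup{type $2$} if $n$ is even, $\tr e_0=\tr e_1=0$ and $\dim W=2j$.
\end{defn}

Over a connected base these triples generate $K^0(V)$. This is clear for $n$ odd. If $n$ is even and $V$ is not orientable, then $\tr e_i$ is constant on the orientation cover and changes sign under its involution, so every triple has type $2$. If $n$ is even and $V$ is oriented, the class of a triple is the difference of the classes of $(S,-\gamma,\eta_1)$ and $(S,-\gamma,\eta_0)$. The eigenspaces of $e_i$ split each of these into a trivial triple and one of type $0$.

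For a bundle $\nu$ of rank $d$ over a closed \spinc\ manifold $Z$ of even dimension $m$, push $\sigma_Z$ forward to the total space of $\nu$. This defines a homomorphism
$$\Theta:\Omega_m(BO(d))\to\cS_{m+d},$$
which commutes with $v$ and satisfies $\Theta[Z,\nu\oplus\RR]=\Sigma\,\Theta[Z,\nu]$.

\begin{lem}\label{sphere}
Let $M$ be closed, and let $(S,\eta_0)$ be the graded spinor bundle of a \spinc\ structure on a bundle $TM\oplus\nu$ of even rank. Let $\eta_1$ be a section of the unit sphere bundle of $\RR\eta_0\oplus\nu$ that is transverse to $-\eta_0$. Then $Z=\{\eta_1=-\eta_0\}$ is \spinc, and the symbol of $(S,\eta_0,\eta_1)$ represents $\Theta[Z,\nu|_Z]$. Up to homotopy, every triple of type $d$ and length one has this form, with $\nu$ of rank $d$.
\end{lem}
\pf As $\xi$ and $\eta_1$ vary, $E_1$ is the $+1$-eigenbundle of Clifford multiplication on the unit sphere of $TM\oplus\RR\eta_0\oplus\nu$. It is identified with $E_0$ along the disc where $\eta_1=\eta_0$. This is the Atiyah--Bott--Shapiro construction of the Thom class of $TM\oplus\nu$. The normal bundle of $Z$ is $\nu$, so $TM\oplus\nu$ restricts on $Z$ to $TZ\oplus(\nu\otimes\CC)$. Hence $Z$ is \spinc. By multiplicativity of Thom classes, the symbol is the push-forward of a Dirac symbol on $Z$, and Lemma \ref{basic}(i) applies.

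For length one, take $\nu=0$ in type $0$ and $\nu=\RR\,i\eta_0\gamma$ in type $1$. In type $2$, let $\nu$ consist of the operators $\gamma\otimes h$, with $h$ Hermitian, traceless and orthogonal to $e_0$. In each case a dimension count shows that $S$ is a spinor bundle for $TM\oplus\nu$.
\qed

The argument is local near $Z$. It applies equally to a triple that is trivial outside a tubular neighbourhood of $Z$ and has the above form inside, up to a trivial summand.

\subsection{Splitting a triple}

\begin{prop}\label{split}
Let $M$ be closed and connected, and let $\sigma\in K^0(TM)$ be given by a triple of type $d$ and length $j\geq2$, with $(d,j)\neq(1,2)$. There is a \spinc\ map $f:N\to M$, of relative dimension zero and odd degree, such that $f^*\sigma$ is given either by a sum of two shorter triples of type $d$, or by the direct image of a shorter triple of type $d$ on a double cover of $N$.
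\end{prop}
\pf Let $a$ be the largest power of $2$ smaller than $j$, and let $b=j-a$. Put $e=\binom ja$ if $a\neq b$, and $e=\frac12\binom ja$ if $a=b$. In both cases $e$ is odd. Let $B\to M$ be the bundle of orthogonal decompositions $S=S'\oplus S''$ into $\eta_0$-invariant submodules of type $d$ and lengths $a$ and $b$, taken unordered if $a=b$. A triple whose gradings both preserve such a decomposition is a direct sum if $a\neq b$. If $a=b$, it is a direct image from the double cover that orders the summands.

In type $0$, the grading $\eta_1$ preserves every such decomposition. The fibre of $B$ has Euler characteristic $e$, and the transfer provides $f$.

Suppose that $d=1$ or $2$. Over $B$, let $\Gamma$ be the bundle of all gradings of $S$ of the given type. Let $\Gamma'\subset\Gamma$ consist of those that preserve $S'$ and $S''$ and have that type on each. Deform the section $\eta_1$ of $\Gamma$ to a section $\eta_1'$ transverse to $\Gamma'$. Let $N\subset B$ be the preimage of $\Gamma'$, and $f$ its projection to $M$. Over $N$, the triple $(S,\eta_0,\eta_1')$ has the required form. It remains to find the degree of $f$ and a \spinc\ structure.

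Let $R$ be the real bundle of skew-adjoint Clifford-linear endomorphisms of $S$ that exchange $S'$ and $S''$. For $\eta\in\Gamma'$, let $R^+(\eta)$ and $R^-(\eta)$ be the parts of $R$ that commute and anticommute with $\eta$. They have equal rank. The vertical tangent bundle of $B$ is $R^+(\eta_0)$, and the normal bundle of $\Gamma'$ in $\Gamma$ is $R^-$. Therefore
\begin{equation}\label{normal}
TN-f^*TM=R^+(\eta_0)-R^-(\eta_1').
\end{equation}

The degree mod $2$ can be computed over one point of $M$. The fibre of $\Gamma$ is connected, so we may take $\eta_1$ generic there, and transversality holds by Sard's theorem. In type $1$, the unitary $u$ then has distinct eigenvalues. In type $2$, the principal angles between the positive spaces of $e_0$ and $e_1$ are distinct and lie in $(0,\pi/2)$. In either case the triple is a sum of $j$ irreducible, pairwise inequivalent triples of length one. It has exactly $e$ invariant decompositions, so the degree is odd.

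If $a\neq b$, then $R$ is the complex bundle of Clifford-linear maps $S'\to S''$. The $R^\pm(\eta)$ are complex subbundles, so (\ref{normal}) is \spinc.

Let $a=b$. For either grading $\eta$, the bundles $R^\pm(\eta)$ are associated with representations $R^\pm$ of a group $H=H_0\rtimes A$, where $A=(\ZZ/2)^2$. The associated $A$-bundle consists of the double cover above and the orientation cover, so it does not depend on $\eta$. The groups are as follows.

In type $1$, $H_0=U(a)^2/U(1)$ acts by conjugation on the endomorphisms of $W=W'\oplus W''$. The first factor of $A$ exchanges the two blocks. The second acts trivially on $H_0$ and $R^+$, and by $-1$ on $R^-=\gamma R^+$.

In type $2$, the eigenspaces of the grading in $W'$ and $W''$ are four blocks of dimension $a$. Here $H_0=U(a)^4/U(1)$, and $A$ permutes the blocks simply transitively. Thus $H\subset PU(4a)$.

Since $H_0$ is connected and the extension is split, the Serre spectral sequence shows that
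\begin{equation}\label{detect}
H^i(BH;\FF)\to H^i(BH_0;\FF)\oplus H^i(BA;\FF)
\end{equation}
is injective for $i=1,2$. On $H_0$, each of $R^\pm$ is a sum of complex representations $\Hom(W_k,W_l)$ between blocks, with determinants $(\det W_l/\det W_k)^a$. On $A$, each is a sum of $a^2$ copies of one representation. If $a$ is even, both restrictions are spin. Hence $R^\pm$ are spin, and so is (\ref{normal}).

There remains the case $a=b=1$, in which $d=2$ by hypothesis. Now $H_0$ is a maximal torus of $PU(4)$. Each of $R^\pm$ restricts to the real regular representation $\RR[A]$ of $A$, so it is orientable. Let $\kappa$ be the non-zero element of $H^2(BPU(4);\FF)$. It vanishes on $BA$, because $A$ lifts to $SU(4)$. On $BH_0$, it is the homomorphism from $\pi_1H_0=\ZZ^4/\ZZ(1,1,1,1)$ to $\FF$ given by the sum of the coordinates. Each of $R^\pm$ is the sum of two root spaces that together involve all four blocks, so $w_2(R^\pm)$ has the same restriction to $BH_0$. By (\ref{detect}),
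$$w_2(R^+)=w_2(R^-)=\kappa+w_2(\RR[A]).$$
The $PU(4)$-bundle is that of the algebra of Clifford-linear endomorphisms of $S$, and does not depend on the grading. So the two terms of (\ref{normal}) have the same $w_2$, and their difference is spin.
\qed

\section{Proof of the converse}\label{s proof}

We first treat the triples to which Proposition \ref{split} does not apply.

\begin{lem}\label{one}
If $y\in\cS_n$ is given by a triple of length one on a closed manifold, then $\Sigma^3y\in\Sigma^3\cD_n$ at $2$.
\end{lem}
\pf We work at $2$. By Lemma \ref{sphere}, $y=\Theta[Z,\nu]$, where the rank of $\nu$ is the type $d$. If $d=0$, then $y\in\cD_n$. Otherwise, Lemma \ref{parity} shows that $v[Z,\nu]$ comes from $BSO(d)$.

For $d=1$ this means that $v[Z,\nu]=v[Z,\RR]$. So $vy=v\Sigma\dir{Z}$, and Lemma \ref{basic}(iv) concludes.

For $d=2$, we get $vy=\Theta[Z',L]$ for a complex line bundle $L$. Embed $L$ in the \spinc\ manifold $Z_1=\PP(\CC\oplus L)$. The push-forward of $\sigma_{Z'}$ is $\sigma_{Z_1}\cdot(1-\mathcal O(-Z'))$. This equals $\sigma_{Z_1}-\sigma_{Z_2}$, where $Z_2$ is the same oriented manifold with another \spinc\ structure. By Lemma \ref{kernel}(ii), $Z_1-Z_2=vZ''$ for some $Z''$. Then Lemma \ref{basic} gives
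$$\Sigma^3y=\Sigma(vy)=\Sigma\dir{Z_1-Z_2}=\Sigma^3\dir{Z''}.$$
\qed

\begin{lem}\label{two}
The same conclusion holds for triples of type $1$ and length two.
\end{lem}
\pf Let $\nu$ be the rank three bundle of operators $i\eta_0\gamma\otimes h$, with $h$ Hermitian and traceless. Then $(S,\eta_0)$ is a graded spinor bundle for $TM\oplus\nu$. We have $\nu\cong\epsilon\otimes\mathfrak{su}(W)$, where $\epsilon=\det\nu\cong\det TM$.

Let $O(3)=PU(2)\times\{\pm1\}$ act on $U(2)$ by conjugation and inversion, and let $Y\to BO(3)$ be the associated bundle. We use $\nu$ and $\epsilon$ also for the universal bundles. A triple of length two amounts to a map $M\to Y$ together with a \spinc\ structure on $TM\oplus\nu$. Let $G_k(Y)=\tilde\Omega_{k+3}(Y^\nu)$ be the bordism group of such data in dimension $k$, where the exponent denotes a Thom space.

Over any compact subset of $Y$, the \spinc\ structure of $\nu\oplus\nu$ gives a triple for $V=\nu$. The symbol on $M$ is the pull-back of its class, followed by a Thom isomorphism. The same construction applies to bordisms. For odd $k$ we therefore have homomorphisms $\Phi:G_k(Y)\to\cS_k$ commuting with $v$, and $y=\Phi(z)$ for some $z\in G_n(Y)$.

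Let $Y_1\subset Y$ be the set where $u$ has the eigenvalue $1$. The Cayley transform identifies $Y/Y_1$ with the Thom space of $\epsilon\otimes\mathfrak u(W)=\epsilon\oplus\nu$. As $\nu\oplus\nu$ is complex,
$$G_n(Y,Y_1)\cong\tilde\Omega_{n-3}(BO(3)^\epsilon)=\Omega_{n-3}(BO(3),BSO(3)).$$
From now on we work at $2$. By Lemma \ref{parity}, $vz$ is the image of some $z'\in G_{n+2}(Y_1)$. Integration over the fibre $U(2)$ shows that $H^*(Y,Y_1;\FF)\to H^*(Y;\FF)$ is injective. Hence $H_*(Y_1;\FF)\to H_*(Y;\FF)$ is injective. Since the mod $2$ numbers of $vz$ vanish, so do those of $z'$.

The quotient of $Y_1$ by the section $u=1$ is the Thom space of $\epsilon$ over the set where $u$ has eigenvalues $1$ and $-1$. Represent $z'$, after clearing odd denominators, by a map transverse to this set, and let $Z$ be its preimage. After a homotopy, the triple is trivial outside a tubular neighbourhood of $Z$. Inside, it is the sum of a trivial triple and one of length one. So Lemma \ref{sphere} gives
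$$vy=\Phi(z')=\Theta[Z,\epsilon],\qquad\dim Z=n+1.$$
The submanifold $Z$ is dual to a class from $H^1(Y_1;\FF)$ and has normal bundle $\epsilon$. Its Stiefel--Whitney numbers, including those involving $w_1(\epsilon)$, are therefore mod $2$ numbers of $z'$, and they vanish. By Lemma \ref{parity} with $d=1$, we have $[Z,\epsilon]=[Z,\RR]$. Thus $vy=\Sigma\dir{Z}$.

If $4|J|=n+1$, then (\ref{stable}) gives $p_J[Z]=\pm\ind_{\pi^J}(y)$, which is zero by (\ref{formula}) since $\dim M=n$. Lemma \ref{kernel}(ii) now shows that $Z=vZ'$. Therefore
$$\Sigma^3y=\Sigma(vy)=\Sigma^2\dir{vZ'}=\Sigma^4\dir{Z'}\in\Sigma^3\cD_n.$$
\qed

\noindent\textbf{Proof of Theorem \ref{dirac}.}
Let $y=[M,\sigma]$, with $M$ closed. By Proposition \ref{odd}, the image of $\Sigma^3y$ in $\cS_{n+3}/\Sigma^3\cD_n$ is killed by a power of $2$. It is enough to show that this image also vanishes at $2$.

By Lemma \ref{basic}(iii), we may assume that $M$ is connected and that $\sigma$ is given by a triple of type $d$ and length $j$. We use induction on $j$, for all closed $n$-manifolds at once. Lemmas \ref{one} and \ref{two} cover $j=1$ and $(d,j)=(1,2)$. In the other cases, Proposition \ref{split} and Lemma \ref{degree} show that an odd multiple of $y$ equals $[N,\sigma'+\sigma'']$ or $[N,q_*\tau]$, where $\sigma'$, $\sigma''$ and $\tau$ are given by shorter triples. Lemma \ref{basic}(iii) completes the inductive step in the first case, and Proposition \ref{cover} in the second. Hence $\Sigma^3\cS_n=\Sigma^3\cD_n$.

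If $\Sigma^{n-m+3}\dir{Z}=0$, then the twisted indices of $\dir{Z}$ vanish by (\ref{stable}), and $Z$ is torsion by Lemma \ref{kernel}(i). If $Z$ is torsion, the same lemma gives $\Sigma^3\dir{Z}=\Sigma\dir{vZ}=0$. The rank is the number of monomials $c^kp_J$ of degree $m$.
\qed

\noindent\textbf{Proof of the equivalences in Theorem \ref{main}.}
Clearly (c) implies (b), and (b) implies (a) by (\ref{stable}). Assume (a), and write $\Sigma^3[M,\sigma]=\Sigma^{n-m+3}\dir{Z}$ by Theorem \ref{dirac}. The twisted indices of $\dir{Z}$ vanish, so $Z$ is torsion and this class is zero.
\qed

\section{Three suspensions are needed}\label{s sharp}

We prove the last statement of Theorem \ref{main}. Twisted indices vanish on torsion classes, so it is enough to find torsion classes $y\in\cS_n$ with $\Sigma^2y\neq0$.

We detect them by characteristic numbers. Suppose that a mod $2$ cohomology class of a symbol on a closed manifold extends over any compact cobordism as in Lemma \ref{basic}(ii), and that the extension vanishes on $M'$. If the symbol bounds, then the products of this class with Stiefel--Whitney classes evaluate to zero on the fundamental class.

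\begin{prop}
If $n$ is even and $Z\in\Omega_n$ is a non-zero torsion class, then $\Sigma^2\dir{Z}\neq0$. Such classes exist for $n=10,14$ and for all even $n\geq18$.
\end{prop}
\pf Let $V$ have even rank over a compact manifold $X$. A class in $K^0(V)$ that vanishes on the fibres has a leading term in the Atiyah--Hirzebruch spectral sequence. This term lies in $H^2(X)$, with twisted integer coefficients, since no differential reaches that group. Its reduction mod $2$ is natural and compatible with Bott periodicity.

Represent $\Sigma^2\dir{Z}$ on $Z\times S^2$. The symbol vanishes on the fibres, and its leading term is dual to $Z$. Suppose that it bounds. Take $(X,\omega)$ as in Lemma \ref{basic}(ii) and discard the closed components of $X$. Then $\omega\in K^0(TX\oplus\RR)$ vanishes on the fibres, because it does so over the boundary. The leading term therefore extends over $X$ and vanishes on $M'$. It follows that all Stiefel--Whitney numbers of $Z$ are zero, contrary to Theorem \ref{abp}(i).

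For existence, multiply the classes given by Theorem \ref{abp}(iii) by powers of $\CC\PP^2$. The products are non-zero because the unoriented cobordism ring has no zero divisors.
\qed

\begin{prop}
For every odd $n\geq13$ there is a torsion class $y\in\cS_n$ with $\Sigma^2y\neq0$.
\end{prop}
\pf The summand $\Sigma^{10}H\FF$ shows that the finite $2$-group $\tilde\Omega_{n-1}(\RR\PP^\infty)$ is non-zero. Let $[Z,\epsilon]$ be a non-zero element. By Lemma \ref{parity}, some number $w_1(\epsilon)^iw_I(Z)[Z]$ with $i\geq1$ is non-zero. Put $y=\Theta[Z,\epsilon]$.

The set $\{\dim\ker(u+1)\geq2\}\subset U(j)$ is a real algebraic set of codimension $4$, smooth outside a subset of codimension $9$ in $U(j)$. It is invariant under conjugation and inversion. It therefore defines a class $\mu\in H^4(-;\FF)$ for every triple of type $1$. This class is unchanged by homotopy, by addition of trivial triples and by the Thom isomorphism. By Karoubi's theorem, it depends only on the symbol. It extends over compact cobordisms, where we take $V=TX\oplus\RR$.

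Let $\nu=\epsilon\oplus\RR^2$ and $M=S(\RR\oplus\nu)$. By Lemma \ref{sphere}, the class $\Sigma^2y=\Theta[Z,\nu]$ is represented on $M$ by the triple of length two in which $\eta_1$ is the tautological point of $S(\RR\eta_0\oplus\nu)$. In other words, $u$ identifies each fibre of $M\to Z$ with $SU(W)\subset U(W)$. The locus $u=-1$ is a copy of $Z$. The intersection is clean, and its excess bundle is the trace part $\epsilon$ of $\epsilon\otimes\mathfrak u(W)$. So $\mu$ is the product of $w_1(\epsilon)$ with the class dual to $Z$, and
$$\mu\,w_1(M)^{i-1}\,w_I(TM-\det TM)\,[M]=w_1(\epsilon)^i\,w_I(Z)\,[Z]\neq0.$$
Hence $\Sigma^2y\neq0$.
\qed

This completes the proof of Theorem \ref{main}.

\section{Cobordism without suspension}\label{s unstable}

Away from $2$, the information lost by suspension can be described completely. Let $x_k(\sigma)$ be the component of degree $k\geq0$ of the class $x(\sigma)$ in (\ref{formula}). A product of an odd number of these classes again has coefficients twisted by the orientation bundle. We can therefore form the numbers
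\begin{equation}\label{numbers}
\int_Mp_J(M)\,x_{k_1}(\sigma)\cdots x_{k_r}(\sigma),\qquad r\text{ odd}.
\end{equation}
By Stokes' theorem, they are homomorphisms $\cS_n\to\QQ$. Those with $r=1$ are equivalent to the twisted indices. The others are further invariants: already $x_0^3$ distinguishes a point with symbol $2$ from two points with symbol $1$. The next result adapts the classical computation behind \cite{AS63} to arbitrary symbols.

\begin{thm}
The numbers (\ref{numbers}) all vanish on $y\in\cS_n$ if and only if $2^sy=0$ for some $s$. In particular, $\cS_n$ has no odd torsion.
\end{thm}
\pf The numbers vanish on torsion classes. For the converse, we first show that $2^sy$ is represented on a closed spin manifold for some $s$. For this step we may assume that $y=[M,\sigma]$ with $M$ closed and connected.

The transfer in the proof of Proposition \ref{odd} is a spin map $N\to M$, of degree a power of $2$, from a \spinc\ manifold. Classify the canonical line bundle of $N$ by a map to $\CC\PP^k$ with $k$ odd. Let $N_1$ be its transverse fibre product with the map $\CC\PP^k\to\CC\PP^k$ that squares the coordinates. Since $\CC\PP^k$ is spin, $N_1\to N$ is a spin map of degree $2^k$. The canonical class becomes even on $N_1$, so $N_1$ is spin. The spin case of Lemma \ref{degree} proves the claim.

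We may thus assume that $y=[M,\sigma]$ with $M$ closed and spin. Let $F=\ZZ\times BU$ if $n$ is even, and $F=U$ if $n$ is odd. The symbol corresponds to a map $g:M\to F$, and $x(\sigma)=\pm\hat A(M)^{-1}\ch g$. Reversing the spin structure changes the sign of the Thom class. So the element
$$z=[M,g]+[-M,-g]\in\Omega^{Spin}_n(F)$$
maps to $2y$. Consider a characteristic number of $z$ formed from $p_J$ and $r$ components of $\ch g$. If $r$ is even, the two terms cancel. If $r$ is odd, both vanish by hypothesis. These numbers detect $\Omega_n^{Spin}(F)\otimes\QQ$, since for even $n$ the powers of $\ch_0$ separate the components of $F$. So $z$ is torsion.

Finally, $H_*(F;\ZZ)$ and $\Omega_*^{Spin}[\frac12]$ are torsion-free \cite{St}. The bordism spectral sequence then shows that $\Omega_*^{Spin}(F)[\frac12]$ is torsion-free. Hence $z$, and with it $y$, is killed by a power of $2$.
\qed

We do not know whether the $2$-primary torsion of $\cS_n$ is detected by mod $2$ characteristic numbers. By Theorem \ref{main}, it is annihilated by $\Sigma^3$ in every dimension.

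\end{document}
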